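# Arithmetic jamming of extended structures and the Vogel–Fulcher law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the glassy dynamics of the three-color loop model of Das, Kondev and Chakraborty, and find that its barriers are set by the prime factors of the winding numbers. At distance $\epsilon$ from the critical point, the mean logarithmic relaxation time of the tilt diverges as $1/[\epsilon\ln(1/\epsilon)]$. Away from that point the autocorrelation decays as $\exp(-\mathrm{const}\sqrt{\ln t})$, except at one special coupling. The only static input is the Gaussian distribution of winding numbers. The lower bounds hold for the microscopic dynamics, and we prove matching upper bounds for the master equation on all winding numbers. With no static input, we also show that the colorings split into at least $cL^4/\ln L$ disconnected classes.

---

Glass formers relax non-exponentially, on time scales that appear to diverge with an essential singularity. Laws of this kind have been proved for kinetically constrained and plaquette models [1]. Can they also be derived when the slow objects are extended structures near an equilibrium critical point?

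Das, Kondev and Chakraborty proposed such a scenario in a model of fluctuating lines [2]. They measured residence times $\ln\tau_\rho\propto\rho^{2\gamma}$ in states of tilt $\rho$, with $\gamma$ between $1/2$ and $1$, and inferred a Vogel–Fulcher law from a trap approximation [3]. Later work solved a master equation for a scalar tilt that changes by $\pm1$ [4]. There the barriers are linear in $\rho$, typical times grow as $\exp(\epsilon^{-1/2})$, and the Vogel–Fulcher form comes from the late-time tail. Yet Ref. [2] had noticed that the slowest states are the non-simple tilts, which a scalar description omits.

In a separate development, loop dynamics was found to be non-ergodic [5,6]. Cépas and Akhmetiev derived the selection rule for winding numbers and identified five stable classes [7]. They also found numerically about $0.004L^4$ sterically isolated classes of winding numbers, without determining which contain colorings. Whether the number of classes of colorings is unbounded was left open in Refs. [6,7].

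Here we show that a single approximate conservation law, attached to each prime number, controls both problems.

**Loop model:** Take a periodic $L\times L$ rhombus of the hexagonal lattice, with $L$ a multiple of 3. Its bonds are colored $A$, $B$, $C$ so that all three colors meet at every site. Let $N_\sigma^\alpha$ count the bonds of color $\sigma$ in direction $\alpha$. The integer $n_\sigma^\alpha=N_\sigma^\alpha/L-L/3$ is the excess of that color on any straight cut through $L$ bonds of direction $\alpha$.

The fluxes $n_\sigma=(n_\sigma^1,n_\sigma^2)\in\mathbb Z^2$ sum to zero. We use the triangular-lattice norm $|x|^2=x_1^2+x_1x_2+x_2^2$ and write $x\wedge y=x_1y_2-x_2y_1$. A *sector* is the integer matrix $s=(n_A|n_B)$. Its tilt is $\rho=n_C$, and we put

$$d=n_A-n_B,\qquad Q=\sum_\sigma|n_\sigma|^2=\tfrac32|\rho|^2+\tfrac12|d|^2,\qquad D=\det s=\tfrac12\rho\wedge d .$$

The energy of Ref. [2] is $E=-\mu L^{-2}\sum_\alpha(2N_C^\alpha-L^2)^2=-8\mu|\rho|^2+\mathrm{const}$.

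Our static input is the Gaussian height theory of the model [8]. It gives, for the number of colorings in a fixed sector,

$$\lim_{L\to\infty}Z_L(s)/Z_L(0)=e^{-\kappa Q},\qquad \kappa=\pi/\sqrt3 .\tag{1}$$

The value of $\kappa$ follows from the dimension $x=1/2$ of the defect that emits one loop. That flux costs $2\pi x\sqrt3/2$, and the least real $Q$ with $(n_A^1,n_B^1)=(1,-1)$ is $3/2$. Equation (1) is a standard Coulomb-gas result, not a mathematical theorem, and we assume it.

Sectors then have weight $e^{-F}$, where

$$F=\epsilon|\rho|^2+\tfrac\kappa2|d|^2,\qquad \epsilon=8(\mu_*-\mu),\qquad \mu_*=\sqrt3\,\pi/16=0.340 .\tag{2}$$

This agrees with the measured $\mu_*=0.35\pm0.05$ [2]. For $\mu>0.143$ the energy of the ordered state outweighs Baxter's entropy [9], so the untilted phase is supercooled. We select that phase by rejecting moves to $Q>K$, and let $L\to\infty$ before $K\to\infty$.

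**Loop dynamics:** An update exchanges the two colors on a two-colored loop, with Metropolis acceptance. The attempt rate may be any function of the loop's set of bonds, which includes the rule of Ref. [2]. Let $r$ be the total attempt rate of winding loops. We choose the unit of time so that $\langle r^2\rangle=1$.

Orient $\sigma$ bonds from even to odd sites and $\sigma'$ bonds oppositely. The $\sigma\sigma'$ loops then have total winding $n_\sigma-n_{\sigma'}$. Disjoint non-contractible loops on a torus share one primitive winding vector, up to sign. So the sector can change only by a *move* [7]

$$(n_\sigma,n_{\sigma'})\to(n_\sigma-v,\;n_{\sigma'}+v),\qquad v\ \text{primitive},\quad n_\sigma-n_{\sigma'}=kv,\quad k\in\mathbb Z .\tag{3}$$

A run of moves with the same colors and the same $\pm v$ is a *slide*. It changes $k$ to any $k'$ of the same parity, and for $k\ne0$ it multiplies $D$ by $k'/k$.

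We also consider the master equation on sectors in which every move (3) has rate

$$W=\min(1,e^{-\kappa\Delta Q})\,\min(1,e^{-\Delta E}).\tag{4}$$

These are the energy and entropy factors of Refs. [2,4], now applied to all four winding numbers. They obey detailed balance with respect to $e^{-F}$. The attempt rate $r$, which is the sum of the first factors, is bounded.

**Results:** Write $\|\rho\|^2=\langle|\rho|^2\rangle$, and define

$$C(t)=\frac{\langle\rho(t)\cdot\rho(0)\rangle}{\|\rho\|^2},\qquad \ln\tau=\int_1^\infty C(t)\,\frac{dt}{t}.$$

For a mixture of slow exponentials, $\ln\tau$ is the mean logarithm of their time scales, up to $O(1)$. For the microscopic dynamics, $C(t)$ means the lower limit in $L$ and then $K$. The symbols $c$, $\lesssim$ and $\asymp$ involve positive absolute constants.

*Result 1.* For the master equation, as $\mu\to\mu_*$,

$$\ln\tau\asymp\frac1{(\mu_*-\mu)\,\ln[1/(\mu_*-\mu)]}.\tag{5}$$

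Given Eq. (1), the lower bound also holds for the microscopic dynamics.

*Result 2.* Let $0<\mu<\mu_*$ and $\mu\neq\frac89\mu_*$. For the master equation there is $c_\mu>0$ such that, at large $t$,

$$e^{-6\sqrt{\kappa\ln t}}\le C(t)\le e^{-c_\mu\sqrt{\ln t}} .\tag{6}$$

Given Eq. (1), the lower bound also holds for the microscopic dynamics.

*Result 3.* For large $L$, the colorings form at least $cL^4/\ln L$ classes that no sequence of loop updates connects. This does not use Eq. (1).

By Eq. (6), $C(t)$ decays more slowly than any power, and $\int C\,dt$ is infinite well before $\mu_*$. This is why we define $\tau$ by a logarithmic mean.

**Conservation laws:** We first recall the invariants of Ref. [7], in a compact form. In the move (3) the third flux is $kv-2n_\sigma$, so $D$ changes by the even number $\pm2v\wedge n_\sigma$. Call a sector *odd* if $D$ is odd.

In an odd sector the three fluxes can be named $x\equiv(1,0)$, $y\equiv(0,1)$, $z\equiv(1,1)$ mod 2, and every $k$ is odd. The quantity

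$$J=x\wedge y+2(x_1+x_2+y_1)\pmod 8$$

is conserved. To see this, note that after renaming, a move adds $2jv$ to one of $x,y,z$ and subtracts it from another. The first term changes by $\pm4jD/k\equiv4j$. For the pairs $xy$, $xz$, $yz$ we have $v\equiv(1,1),(0,1),(1,0)$ respectively, and in each case the second term also changes by $4j$ mod 8.

Reversing both $n_A$ and $n_B$ shifts $J$ by 4. Reversing only one of them reverses $D$, and so changes $J$ mod 4.

The new ingredient is the following.

*Prime rule.* Let the fluxes of an odd sector lie in a sublattice $\Lambda\subset\mathbb Z^2$ of prime index $p$. A move can take them out of $\Lambda$ only if some $n_\sigma-n_{\sigma'}$ is a nonzero element of $p\mathbb Z^2$.

Indeed, $k$ is odd and hence nonzero. If $p\nmid k$, then $kv\in\Lambda$ implies $v\in\Lambda$.

The components of $n_\sigma-n_{\sigma'}$ are at most $L$ in size. For $p>L$ the sublattice is therefore conserved exactly. To deduce Result 3 we must show that enough sectors contain colorings.

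Contract the bonds of direction 3, leaving a square lattice. At each vertex the left and bottom colors differ, and the right and top bonds carry the same two colors in either order. Call a pair of words $(u,u')$ a *tile* if some colored rectangle reads $u$ upward on both vertical sides and $u'$ rightward on both horizontal sides. All nine pairs with

$$u\in\{CBA,\,CABA,\,CBCA\},\qquad u'\in\{ABC,\,ABAC,\,ACBC\}$$

are tiles. When $u$ is the reverse of $u'$, let each vertex pass its left color to the top. Three more tiles are given row by row, with the side color over each arrow:

$$ABC\xrightarrow{C}CAB\xrightarrow{A}ACB\xrightarrow{B}BAC\xrightarrow{A}ABC,$$
$$ABC\xrightarrow{C}ACB\xrightarrow{B}ABC\xrightarrow{C}CBA\xrightarrow{A}ABC,$$
$$ABAC\xrightarrow{C}ABCA\xrightarrow{B}BACA\xrightarrow{C}BCAA\xrightarrow{A}ABAC.$$

The last three are their reflections in the antidiagonal.

Concatenating words independently along the two axes realizes every sector with $-L/12\le n_B^\alpha\le\min(n_A^\alpha,n_C^\alpha)$ for $\alpha=1,2$. This region contains a four-dimensional ball of radius $cL$.

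Now take a prime $L<p\le c'L^2$. There are $p+1$ sublattices of index $p$. Each nonzero vector with both components at most $\sqrt p/2$ in size lies in exactly one of them. So at least $p/2-\sqrt p$ of them contain no such vector, and their reduced bases have length $O(\sqrt p)$.

For small $c'$, each of these has a sector in the ball whose coordinates in that basis equal the identity mod 2. This sector is odd. Since $0<|D|<L^2$, no odd sector lies in two sublattices of prime index above $L$. Different sublattices thus label different classes, and summing $p/2-\sqrt p$ over primes gives Result 3.

**Residence times of different tilted states:** We use a standard test-function bound, which needs no Markov assumption on the sectors. Let $X$ be a set of sectors, $P$ its probability, $\mathcal I$ the equilibrium current out of it, and $\hat e$ a unit vector. Then

$$\sqrt{C(t)}\ \ge\ \frac{\langle\hat e\cdot\rho\,1_X\rangle}{\|\rho\|\sqrt P}-\sqrt{\frac{t\,\mathcal I}{P}} .\tag{7}$$

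To prove this, let $\mathcal P_t$ be the evolution operator, which is positive and self-adjoint. The function $f=\hat e1_X$ has Dirichlet form $\mathcal I$. The Cauchy–Schwarz inequality gives $\langle\rho\cdot\mathcal P_tf\rangle\le\|\rho\|\sqrt{C(t)P}$. The inequality $(1-e^{-x})^2\le x$ gives $\|f-\mathcal P_tf\|^2\le t\mathcal I$. Together these yield Eq. (7).

Two estimates control $\mathcal I$ for either dynamics:

- Moves that start in a set of probability $P'$ carry current at most $\sqrt{\langle r^2\rangle P'}$.
- Moves with $|\Delta E|\ge H$ carry current at most $2\langle r\rangle e^{-H}$, since the downhill current equals the uphill one.

*Near the critical point.* Put $N=\epsilon^{-1/2}$ and fix $1\le y\le N^{1/3}$. Let $X$ consist of the sectors $\rho=(\rho_1,2h)$, $d=(l,0)$ such that:

- $l$ and $\rho_1$ are odd, with $0<\rho_1<8N$;
- $N\le h\le2N$ and $h=mp$, with $p$ prime and $m\le y$;
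- $3\rho_1$ is at distance at least $p/4$ from $p\mathbb Z$.

Equation (2) and the prime number theorem give $P\gtrsim\ln(2y)/\ln N$. The $AB$ moves only shift $l$ by 2, so they stay in $X$.

For an $AC$ move, $a\equiv n_C-n_A=((3\rho_1-l)/2,\,3h)=kv$, where we take $k>0$. If $|l|<N/(4y)$, then $p$ does not divide the first component, so $k\le3y$. The move sends $\rho$ to $\rho\pm a/k$, and therefore

$$|\Delta E|\ge8\mu\,\frac{2\rho\cdot a-|a|^2}{k}=8\mu\,\frac{|\rho|^2-|n_A|^2}{k}\gtrsim\frac{N^2}{y}.$$

The $BC$ moves behave in the same way. The sectors with $|l|\ge N/(4y)$ have probability $\lesssim e^{-cN^2/y^2}$. Hence $\mathcal I\lesssim e^{-cN^2/y^2}$.

Taking $\hat e$ along $(0,1)$, we have $\hat e\cdot\rho\ge2N\asymp\|\rho\|$ on $X$. Equation (7) then gives

$$C(t)\gtrsim\frac{\ln 2y}{\ln(1/\epsilon)}\qquad\text{for}\quad\ln t\le\frac{c}{\epsilon y^2}.\tag{8}$$

The case $y=1$ proves the lower bound in Result 1. The case $y=\epsilon^{-\delta/2}$, with $0<\delta\le1/3$, shows that a fraction $c\delta$ of the correlation survives until $\ln t\sim\epsilon^{-1+\delta}$.

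This calculation also accounts for the range of $\gamma$ in Ref. [2]. When all fluxes lie along a lattice axis, $|v|=1$ and the barrier is $8\mu(2|\rho|-1)$, so $\gamma=1/2$. When $h$ is prime, the barrier is quadratic in $|\rho|$, so $\gamma=1$.

*At long times.* Since $|D|\le|\rho||d|/\sqrt3$, we have $F\ge\sqrt{6\kappa\epsilon}\,|D|$. Equality holds when $\rho\perp d$ and $|d|^2=\lambda|\rho|^2$, where $\lambda=2\epsilon/\kappa\in(0,3)$. Fix a real matrix $s_0$ of determinant 1 that attains equality.

Suppose $Y$ is integer and nonsingular and $F(s_0Y)\le F(s_0)$. Then $|\det Y|=1$ and $s_0Y$ also attains equality. Its columns are primitive vectors $(i\rho_0+jd_0)/2$ of the lattice of $s_0$, with $i\equiv j$ mod 2 and $i^2+\lambda j^2=1+\lambda$.

Unless $\lambda=1/3$, this forces $|i|=|j|=1$, so $Y$ is a signed permutation matrix. The value $\lambda=1/3$ is the excluded coupling $\frac89\mu_*$, at which $F$ has an accidental threefold symmetry.

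By the Linnik–Skubenko theorem, the integer matrices of determinant $p$, divided by $\sqrt p$, become dense in $SL_2(\mathbb R)$ as $p\to\infty$ [10]. For large primes $p$ we can therefore choose $s=\sqrt p\,(s_0+o(1))$ with $\det s=p$.

Let $X$ consist of the odd sectors whose fluxes lie in the lattice spanned by $s$ and whose invariant is $J(s)$. These have the form $sY$, and $F(sY)=p(1+o(1))F(s_0Y)$ uniformly in $Y$. The invariant $J$ excludes all sign changes.

The weight of $X$ therefore concentrates on $s$ and its $A\leftrightarrow B$ image, which have the same tilt. Taking $\hat e$ along that tilt gives

$$\langle\hat e\cdot\rho\,1_X\rangle\ge P=e^{-(\sqrt{6\kappa\epsilon}+o(1))p}.$$

By the prime rule, leaving $X$ requires one of the differences $d$ or $(3\rho\pm d)/2$ to have length at least $p$. By Cauchy–Schwarz this implies $F\ge bp^2$, with $b=4\kappa\epsilon/(9\kappa+2\epsilon)$. Hence $\mathcal I\le e^{-(b/2-o(1))p^2}$.

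Choose a prime $p\sim(1+\eta)\sqrt{2\ln t/b}$ in Eq. (7), and then let $\eta\to0$. We obtain

$$-\ln C(t)\le(1+o(1))\sqrt{3(9\kappa+2\epsilon)\ln t}.$$

Since $2\epsilon<3\kappa$, this proves the lower bound in Result 2.

**Escape routes:** We now show that the master equation has no substantially deeper traps. Give a move $s\to s'$ the height

$$H=F(s)-\ln W=\kappa\max Q-8\mu\min|\rho|^2,$$

where the extrema are over its two ends. It satisfies $\max F\le H\le\max F+|\Delta E|$ and $H\le\kappa\max Q$.

Let $\omega\in SL_2(\mathbb Z)$ be the lattice rotation by $120^\circ$. Define the barrier $\mathcal B(s)$ as the least possible maximal height of a path from $s$ to $\omega s$. By rotation symmetry, if a path of height $H$ joins $s$ to $s'$, then $\mathcal B(s)\le\max(H,\mathcal B(s'))$. We call $\|s\|=\sqrt Q$ the *size* of $s$.

*Lemma 1.* $\mathcal B(s)\lesssim Q+D^2$.

*Proof.* Left multiplication by an integer matrix turns moves into slides, and $Q$ is convex along a slide. In particular, the elements of $SL_2(\mathbb Z)$ connected to the identity form a group. Consider

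$$R=\begin{pmatrix}0&-1\\1&-1\end{pmatrix},\quad U=\begin{pmatrix}1&-1\\-1&2\end{pmatrix},\quad S=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad T=\begin{pmatrix}1&1\\0&1\end{pmatrix}.$$

The group contains $R$, which permutes the colors. It also contains $U$, which is reached by an $AB$ move to $\left(\begin{smallmatrix}2&-1\\-1&2\end{smallmatrix}\right)$ followed by an $AC$ move.

We have $RU^{-1}=SRS^{-1}$ and $S=RT$, and $R,S$ generate $SL_2(\mathbb Z)$. Hence $\Gamma=\langle R,U\rangle$ is normal, and the quotient is generated by $T$ and has order dividing 4. It follows that $\Gamma$ contains every element of order 3.

(i) *If $D\neq0$ and $G\in\Gamma$, then $s$ and $sG$ are joined through sizes $\lesssim\|s\|+\|sG\|$.* Apply Gauss reduction to both bases. This gives a sequence $G_0=1,\dots,G_n=G$ in $SL_2(\mathbb Z)$, with $G_i^{-1}G_{i+1}$ in a fixed finite set and with $sG_i$ of the stated size. Multiply each $G_i$ by a power $T^j$, $0\le j\le3$, to bring it into $\Gamma$. Consecutive ratios now lie in a fixed finite subset of $\Gamma$, and each is realized by a fixed path.

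(ii) *Let $D\ne0$, let $w$ be primitive, and put $\nu=\gcd(n_A\wedge w,\,n_B\wedge w)$. Then $s$ is joined, through sizes $\lesssim\|s\|+|D||w|/\nu$, to a sector with $d=0$ or with $d=w$ and $|D|=\nu$.* The lattice spanned by $s$ has a basis $f_1=(|D|/\nu)w$, $f_2$ with $f_1\wedge f_2=D$ and $|f_2|\le|f_1|+\|s\|$. Consider the four sectors

$$(f_2+(j+1)f_1\,|\,f_2+jf_1),\qquad 0\le j\le3 .$$

They differ by powers of a conjugate of $T^{\pm1}$, so one of them lies in $s\Gamma$. Reach it by (i), then slide $d=f_1$ down to $w$ or $0$.

Now apply (ii) with $w=(1,0)$. If the result has $d=(1,0)$, apply it again with $w=(0,1)$, for which $\nu=1$. We arrive at a sector $s'$ with $|D|\le1$, through sizes $\lesssim\|s\|+|D|$.

If $|\det s'|=1$, then $\omega s'=s'(s'^{-1}\omega s')\in s'\Gamma$, and (i) applies. If $\det s'=0$, the fluxes are multiples of one primitive vector. Repeated transfers from the largest multiple to the smallest then lower $Q$ to zero. ∎

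The logarithm in Eq. (5) requires a better route for most sectors. The idea is to use one divisor of $D$ to give all three fluxes a large common factor. That factor then allows the tilt to descend in small steps.

*Lemma 2.* Let $|\rho|\le N$ and $d=lw$, with $w$ primitive and $0<|d|\le N^{1/8}$. Suppose the integer $h=\frac12\rho\wedge w$ is nonzero and has a positive divisor $k\le N^{1/4}$ prime to 5. Then

$$\mathcal B(s)\lesssim N^2|d|^2\left[\epsilon+(\ln 2k)^{-3/2}\right].\tag{9}$$

*Proof.* For bounded $k$ this follows from Lemma 1, so let $k$ be large. Choose a power of 5 with $q\asymp(\ln k)^{3/4}$, and put

$$m=\lceil q\ln q\rceil,\qquad g=q^2(5q)^m\le k^{1/4}.$$

Write $a=n_C-n_A=(3\rho-d)/2$, so that initially $a\wedge w=3h$. Let $\Lambda$ be the lattice of all $x$ for which $h/k$ divides $x\wedge w$. It contains $w$ and the fluxes. Perform the following slides.

1. Slide $d\to d+2jw$, $a\to a-jw$. By the Chinese remainder theorem, some $0\le j<kg$ gives both $g\mid l+2j$ and $a=kv$ with $v$ an integer vector. Then $v\wedge w=3h/k$, so $v\in\Lambda$. Also $|v|\le2N/k$.

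2. Slide $\rho\to\rho-iv$, $d\to d+iv$, where $0\le i<g$ and $3i\equiv2k$ mod $g$. Now $3\rho=(2k-3i)v+(l+2j)w$, so $\rho\in g\Lambda$.

3. Slide $d\to gd$. Since $g$ is odd, all fluxes now lie in $g\Lambda$. We have $|\rho|\le2N$ and $|d|\le5N/\sqrt k\le N/q$.

4. Repeat $m$ times, always with the current $a$: slide $\rho\to\rho-a/q$, $d\to d+a/q$, and then slide $d\to d/5$.

Each round of step 4 uses up a factor $5q$ of $g$. The fluxes therefore stay in $\Lambda$, and each $AC$ move has length at most $|a|/q^2$. Each round preserves the bounds $|\rho|\le2N$ and $|d|\le2N/q$, and the new tilt obeys

$$|\rho'|\le\Big(1-\frac3{2q}\Big)|\rho|+\frac N{q^2}.$$

The final sector $s'$ thus has size $\lesssim N/q$. Throughout all four steps, $|d|\le6N/q$ and $|\Delta E|\lesssim N^2/q^2$. All heights so far are therefore $\lesssim\epsilon N^2+N^2/q^2$.

Only steps 1 and 3 can increase $|D|$, so $|\det s'|\le3kg^2|lh|$. If $\det s'=0$, Lemma 1 finishes the proof. Otherwise apply (ii) to $s'$ and $w$. Since the fluxes lie in $\Lambda$, we have $\nu\ge|h|/k$, and so

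$$|\det s'|\,|w|/\nu\le3k^2g^2N^{1/8}\le3N^{3/4}\lesssim N/q .$$

We reach, through sizes $\lesssim N/q$, a sector with $|D|\le\nu\lesssim N|w|/q$. Lemma 1 applied to that sector gives Eq. (9). ∎

**Theory of the Vogel–Fulcher divergence:** We convert barriers into relaxation by a path argument of the standard kind [11]. Let $\phi=\mathcal P_t\rho$. Rotation symmetry gives $\phi(\omega s)=\omega\phi(s)$, and hence $|\phi(s)-\phi(\omega s)|^2=3|\phi(s)|^2$. The spectral theorem bounds the Dirichlet form:

$$\frac1Z\sum_{\rm moves}e^{-H}|\Delta\phi|^2\le\frac{\|\rho\|^2}{t},\qquad Z=\sum_se^{-F}\lesssim\frac1\epsilon ,$$

where each move and its reverse are counted once.

Suppose $t\ge1$ and $\mathcal B(s)\le\frac12\ln t$. A self-avoiding optimal path visits only sectors with $F\le\frac12\ln t$, so it has $\lesssim(1+\ln t)^2/\epsilon$ steps. Cauchy–Schwarz along the path gives $|\phi(s)|\lesssim\|\rho\|\,\epsilon^{-1}t^{-1/5}$.

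The remaining sectors carry the fraction

$$\beta(t)=\big\langle|\rho|^2\,1_{\mathcal B>\frac12\ln t}\big\rangle\big/\|\rho\|^2$$

of the tilt fluctuations. Since $\|\phi\|^2=\|\rho\|^2C(2t)\le\|\rho\|^2C(t)$, they contribute at most $\sqrt{\beta C}\le(\beta+C)/2$ to $C(t)$. Therefore

$$C(t)\le\beta(t)+O(\epsilon^{-1}t^{-1/5}).\tag{10}$$

At fixed $\mu$, Lemma 1 bounds $\mathcal B$ by a constant times $F^2$. Equation (10) then gives the upper bound in Result 2.

For Result 1, we integrate Eq. (10), using also $C\le1$:

$$\ln\tau\le2\,\frac{\langle|\rho|^2\mathcal B\rangle}{\|\rho\|^2}+O\!\left(\ln\frac1\epsilon\right).\tag{11}$$

It remains to average $\mathcal B$. Fix $d=lw$ with $0<|d|\le N^{1/8}$, and consider the tilts $|\rho|\le N$. Each value of $h$ arises from $\lesssim N/|w|$ of them, and $|h|\lesssim N|w|$. In Lemma 2, let $k$ be the largest prime factor of $h$ that differs from 5 and does not exceed $N^{1/4}$. Take $k=1$ if there is none.

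We use the upper-bound sieve [12]. For $x\ge N$ and $1\le y\le N^{1/4}$, the number of positive integers up to $x$ with no prime factor in $(y,N^{1/4}]$, other than possibly 5, is $\lesssim x\ln(2y)/\ln N$.

The fraction of tilts with $\ln2k\asymp2^j$ is therefore $\lesssim2^j/\ln N$. The mean of $(\ln2k)^{-3/2}$ is then

$$\lesssim\frac1{\ln N}\sum_{j\ge0}2^j\,2^{-3j/2}\lesssim\frac1{\ln N}.$$

Three cases remain.

- Tilts with $h=0$ form a fraction $\lesssim1/N$, and Lemma 1 suffices for them.
- If $d=0$, one move of height $F+2\kappa$ leads to $d=(2,0)$.
- If $|d|>N^{1/8}$, Lemma 1 gives $\mathcal B\lesssim N^2|d|^2\le N|d|^{10}$.

For every $d$, then, the mean of $\mathcal B$ over $|\rho|\le N$ is $\lesssim(1+|d|)^{10}N^2(\epsilon+1/\ln N)$. Summing over $d$ and over the scales $N=2^j\epsilon^{-1/2}$, $j\ge0$, with the Gaussian weights (2) gives

$$\frac{\langle|\rho|^2\mathcal B\rangle}{\|\rho\|^2}\lesssim\frac1{\epsilon\ln(1/\epsilon)} .$$

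With Eqs. (8) and (11), this proves Result 1.

In summary, the deepest traps of the loop model are sectors whose flux determinant has a large prime factor. They lead to a Vogel–Fulcher divergence with exponent one, reduced by a logarithm that is the density of the primes. They also produce a decay slower than any power, and a number of disconnected classes that grows without bound. The upper bounds are proved only for the master equation. Extending them to the microscopic dynamics would require control of equilibration within each sector, which we have not obtained.

---

[1] D. Aldous and P. Diaconis, J. Stat. Phys. **107**, 945 (2002); C. Toninelli, G. Biroli and D. S. Fisher, Phys. Rev. Lett. **96**, 035702 (2006); L. Bartholdi, I. Hartarsky and I. Mitrofanov, arXiv:2606.16259.

[2] D. Das, J. Kondev and B. Chakraborty, cond-mat/0112281; see also Europhys. Lett. **61**, 506 (2003).

[3] J.-P. Bouchaud, J. Phys. I France **2**, 1705 (1992).

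[4] S. N. Majumdar, D. Das, J. Kondev and B. Chakraborty, cond-mat/0402543. For the dimer version see D. Das, G. Farrell, J. Kondev and B. Chakraborty, cond-mat/0506578.

[5] B. Mohar and J. Salas, arXiv:1002.4279.

[6] O. Cépas, arXiv:1611.02925.

[7] O. Cépas and P. M. Akhmetiev, arXiv:1907.04701 and arXiv:2008.12689.

[8] J. Kondev and C. L. Henley, cond-mat/9511102; J. Kondev, J. de Gier and B. Nienhuis, cond-mat/9603170; T. Dupic, B. Estienne and Y. Ikhlef, arXiv:1606.05376, Sec. 5.1.

[9] R. J. Baxter, J. Math. Phys. **11**, 784 (1970).

[10] For the statement and original references see P. Sarnak and A. Ubis, arXiv:1110.0777.

[11] P. Diaconis and D. Stroock, Ann. Appl. Probab. **1**, 36 (1991).

[12] H. Halberstam and H.-E. Richert, *Sieve Methods* (Academic Press, 1974), Theorem 2.2.
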